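\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1:} (\emph{#2})}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[Klein-Gordon Decay with Non-Decaying Coefficients]
{Dispersive Decay for the 1D Klein-Gordon Equation with Non-Decaying Cubic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $t^{-1/2}$ decay and modified scattering for small solutions of the 1D Klein-Gordon equation with a constant quadratic and a variable cubic coefficient. The variable part of the coefficient need not decay at infinity. Apart from mild local bounds, we only assume that its Fourier integrals over intervals beat the trivial estimate by some power. This holds for random coefficients and for aperiodic ones such as the Thue-Morse sequence. We also show that the power cannot be replaced by a small power of a logarithm.
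\end{abstract}

\maketitle
\tableofcontents

%-------------------------------------------------------------------------
\section{Introduction}

This paper concerns small, compactly supported, real solutions of
\begin{equation}
 (\Box+1)\phi = \alpha_0\phi^2+\beta(x)\phi^3 , \qquad \beta=\beta_0+\beta_1(x), \qquad
 \Box=\partial_t^2-\partial_x^2 , \label{KG}
\end{equation}
where $\alpha_0,\beta_0\in\mathbb{R}$ and $\beta_1$ is real. The equation was introduced by Sterbenz \cite{St} and Lindblad-Soffer \cite{LS2} as a model for perturbations of kinks. For Schwartz $\beta_1$ they proved decay at the rate $(1+\rho)^{-1/2}$, where $\rho=|t^2-x^2|^{1/2}$. Our aim is to replace the localization of $\beta_1$ by cancellation.

\begin{defn}
Let $0<\delta\leqslant\frac12$, $\nu\geqslant0$ and $A_0\geqslant1$. We write $\beta_1\in\mathcal{U}(\delta,\nu,A_0)$ if for all $X\geqslant1$ and all intervals $J\subseteq[-X,X]$:
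\begin{gather}
 \lp{\beta_1}{L^\infty(J)}\leqslant A_0X^\nu , \qquad
 \lp{\beta_1(\cdot+h)-\beta_1}{L^2(J)}\leqslant A_0X^\nu|h|^\delta\quad\hbox{when } |J|,|h|\leqslant1 , \label{U1}\\
 \sup_{k\in\mathbb{R}}\Big|\int_J\beta_1(x)e^{ikx}dx\Big|\leqslant A_0X^\nu|J|^{1-\delta} . \label{U2}
\end{gather}
\end{defn}

After a translation in time, compactly supported data may be posed at some $t_0\geqslant2$ with support in $|x|\leqslant t_0-1$. Our main result is:

\begin{thm}\label{main_thm}
For each $0<\delta\leqslant\frac12$ there are $\nu,c>0$ with the following property. Let $\beta_1\in\mathcal{U}(\delta,\nu,A_0)$, let $(\phi,\phi_t)(t_0)=(\phi_0,\phi_1)$ be supported in $|x|\leqslant t_0-1$, and let $\epsilon=\lp{(\phi_0,\phi_1)}{H^3\times H^2}$ be sufficiently small in terms of $\delta,A_0,\alpha_0,\beta_0,t_0$. Then the solution of \eqref{KG} exists for all $t\geqslant t_0$, and
\begin{equation}
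 |\phi(t,x)|\lesssim\epsilon\,t^{-\frac12} . \label{decay}
\end{equation}
Moreover, there is a continuous function $a_\infty=O(\epsilon)$ such that for $(t,x)=(\rho\cosh y,\rho\sinh y)$ and $\rho\geqslant t_0$:
\begin{equation}
 \phi=2\rho^{-\frac12}\Re\Big(a_\infty(y)e^{i\rho-i\Gamma|a_\infty(y)|^2\ln\rho}\Big)+O(\epsilon\rho^{-\frac12-c}) ,
 \qquad \Gamma=\tfrac53\alpha_0^2+\tfrac32\beta_0 . \label{asymp}
\end{equation}
The implicit constants depend only on $\delta,A_0,\alpha_0,\beta_0,t_0$.
\end{thm}

By H\"older's inequality the theorem applies to every bounded, uniformly H\"older continuous $\beta_1\in L^p$ with $p<\infty$. In particular it contains the main theorem of \cite{St}. The examples we have in mind, however, do not decay at all. Let $\varphi$ be compactly supported and of bounded variation, and set $\beta_1=\sum_n\xi_n\varphi(x-n)$. Then \eqref{U1} and \eqref{U2} hold as soon as
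\[
 \sup_k\Big|\sum_{n\in J}\xi_ne^{ikn}\Big|\lesssim X^\nu|J|^{1-\delta}
 \qquad\hbox{for all intervals } J\subseteq[-X,X] \hbox{ with } |J|\geqslant1 .
\]
Suppose the $\xi_n$ are independent random signs or standard Gaussians. Then this is true almost surely with $\delta=\frac12$ and any $\nu>0$. As in Salem-Zygmund \cite{SZ}, one applies the sub-Gaussian tail bound to $O(X^2)$ intervals and a net of $O(X^3)$ values of $k$, and then uses Borel-Cantelli. It is also true with $\nu=0$ for the Rudin-Shapiro sequence ($\delta=\frac12$, see \cite{Ru}) and the Thue-Morse sequence ($\delta=1-\log_43$, see \cite{Ge}). In these examples $\beta_1$ may be much larger than $\beta_0$ on the whole line, and yet it does not contribute to $\Gamma$.

It is natural to ask whether \eqref{U2} can be dropped. It cannot, and even a logarithmic saving may fail to be enough.

\begin{thm}\label{counter_thm}
Let $\alpha_0=\beta_0=0$. There is $\phi_0\in C_0^\infty$ such that for every sufficiently small $\epsilon>0$, every $0<p<1$ and every $M$, one can find $\beta\in C_0^\infty$ with
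$|\beta|+|\beta'|\leqslant\ln^{-p}(e+|x|)$ for which the solution with data $(\epsilon\phi_0,0)$ satisfies $\sup_{t\geqslant t_0}t^{1/2}\lp{\phi(t)}{L^\infty}>M$.
\end{thm}

These coefficients obey \eqref{U1} uniformly with $\nu=0$, and \eqref{U2} with right hand side $C|J|\ln^{-p}(e+|J|)$. We do not settle the savings between these and a power. Nor do we treat periodic $\beta_1$, which violate \eqref{U2}.

For constant coefficients the phase correction in \eqref{asymp} was found by Delort \cite{D}, and a simpler approach to the cubic case was given by Lindblad-Soffer \cite{LS1}. After \cite{St,LS2}, Lindblad-L\"uhrmann-Soffer \cite{LLS1} obtained \eqref{decay} and the asymptotics for $\alpha_0=0$ and Schwartz $\beta_1$. They do not need compactly supported data, an assumption we keep. Localized quadratic coefficients are treated in \cite{LLS2}. Germain-Pusateri \cite{GP} allow a potential and a quadratic coefficient with limits at $\pm\infty$, under a vanishing condition at zero frequency. For the Schr\"odinger equation, see \cite{CM} for localized inhomogeneities and \cite{N,HN} for homogenization of oscillating and random couplings.

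The Klein-Gordon results just quoted all use that the coefficients converge at infinity. In \cite{St,LS2,LLS1} this is what gives an almost bounded energy estimate for one Lorentz boost of $\phi$. Here we propagate just under half of a boost, which is too little for Sobolev embedding. The missing information comes from showing that the waves scattered by $\beta_1$ cannot focus. We take from \cite{LS1,LS2,St} the hyperbolic coordinates, the Littlewood-Paley theory based on the boost, and the ODE argument at low frequencies. The quadratic term is removed by the method of Shatah \cite{Sh}.

Sections \ref{coord_sect} and \ref{norm_sect} set up the equations and norms. Section \ref{main_sect} states the two main constructions and derives Theorem \ref{main_thm} from them. Section \ref{tools_sect} contains linear estimates. The constructions are carried out in Sections \ref{quad_sect} and \ref{scat_sect}, and Theorem \ref{counter_thm} is proved in Section \ref{counter_sect}.

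\subsection{Basic Notation}
The symbols $\lesssim$ and $\approx$ have their usual meaning, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. We abbreviate $\lp{\cdot}{L^p}$ to $\lp{\cdot}{p}$, and write $f^+=f$, $f^-=\bar f$. We fix exponents
\[
 \delta\gg\kappa_1\gg\kappa_2\gg\kappa_3\gg\kappa_4\gg\mu\gg\nu>0 , \qquad s=\tfrac12-\mu ,
\]
each sufficiently small in terms of those before it. In an exponent, $C$ is an absolute constant, and $c>0$ depends only on $\delta$ and the $\kappa_j$. Both may change from line to line. In particular $\mu\ll c$.

%-------------------------------------------------------------------------
\section{Equations and Coordinates}\label{coord_sect}

Let $t=\rho\cosh y$ and $x=\rho\sinh y$, and let a dot denote $\partial_\rho$. On the support of $\phi$ we have $t-|x|\geqslant1$, and hence
\begin{equation}
 |x|\leqslant\rho^2 , \qquad \cosh y\leqslant\rho . \label{supp}
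\end{equation}
We estimate $\phi$ and $\phi_t$ together. Let $\mathbf{e}$ be a formal symbol with $\mathbf{e}^2=0$ and $\bar{\mathbf{e}}=\mathbf{e}$. Since $\beta$ does not depend on $t$, the function $\phi+\mathbf{e}\phi_t$ also solves \eqref{KG}. Functions with values in this commutative algebra are written $f=f^0+\mathbf{e}f^1$, and linear operators act on each component. The function $u=\rho^{1/2}(\phi+\mathbf{e}\phi_t)$ solves
\[
 \ddot u+\Lambda^2u=N:=-\tfrac14\rho^{-2}u+\rho^{-\frac12}\alpha_0u^2+\rho^{-1}\beta(\rho\sinh y)u^3 ,
 \qquad \Lambda=\langle D\rangle , \quad D=\tfrac1{i\rho}\partial_y .
\]
Set $V=\frac12(\Lambda^{1/2}u-i\Lambda^{-1/2}\dot u)$. Then $u=\Lambda^{-1/2}(V+\bar V)$, $\dot u=i\Lambda^{1/2}(V-\bar V)$, and
\begin{equation}
 (\partial_\rho-i\Lambda)V=-\tfrac1{2\rho}(1-\Lambda^{-2})\bar V-\tfrac i2\Lambda^{-\frac12}N . \label{V_eq}
\end{equation}
Let $\eta$ be the frequency variable dual to $y$. The solutions of $(\partial_\rho-i\Lambda)f=0$ are $e^{i\Theta(\rho)}g$, where $\Theta(\rho)$ is the multiplier
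\[
 \Theta(\rho,\eta)=(\rho^2+\eta^2)^\frac12-\eta\arsinh(\eta/\rho) , \qquad
 \partial_\eta\Theta=-\arsinh(\eta/\rho) , \qquad \partial_\eta^2\Theta=-(\rho^2+\eta^2)^{-\frac12} .
\]

The local theory is standard. By \eqref{U1}, multiplication by $\beta$ maps compactly supported $H^1$ functions to $H^{\delta/2}$. Thus $(\phi,\phi_t,\phi_{tt})=O(\epsilon)$ in $H^2\times H^{1+\delta/2}\times H^{\delta/2}$ on $[t_0,t_0+1]$. Multiply $\phi+\mathbf{e}\phi_t$ by a function of $t$ which rises smoothly from $0$ to $1$ on this interval. The product solves \eqref{KG} with a compactly supported source of size $O(\epsilon)$ in $H^{\delta/2}(\mathbb{R}^2)$, and with zero data on $\rho=1$. Solving this problem forward in $\rho$, up to a fixed large $\rho_1\geqslant t_0+1$, gives
\begin{equation}
 \lp{V(\rho_1)}{H^{(1+\delta)/2}}\lesssim\epsilon . \label{data}
\end{equation}
From then on $V$ solves \eqref{V_eq}, is continuous in $H^{(1+\delta)/2}$, and can be continued as long as $\lp{V}{\infty}$ stays bounded. The region $\rho\leqslant\rho_1$ meets the support of $\phi$ in a bounded set. By Lemma \ref{angle_lem} below, Theorem \ref{main_thm} therefore reduces to:

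\begin{thm}\label{hyp_thm}
For all $\rho\geqslant\rho_1$ one has $\lp{V(\rho)}{\infty}\lesssim\epsilon$, and \eqref{asymp} holds.
\end{thm}

\subsection{Overview of the proof}
To leading order $u$ is a combination of $e^{\pm i\rho}$ with slowly varying amplitudes. The source $\beta_1(x)e^{im\rho}$ conserves time frequency but not momentum. It emits a reflected wave when $m=1$, and third harmonics when $m=3$. The waves emitted while $\rho\approx T$ have $y$-frequency $R\approx T$ and $L^2$ norm about $R^{-1/2}$. This is exactly the size at which Sobolev embedding fails, and \eqref{U2} does not improve it.

What \eqref{U2} does give is that these waves are spread out in phase space. At any later time, only a small fraction of their mass lies in a given short $y$-interval. We show that this property survives the interaction with the constant coefficient nonlinearities. It implies a slowly growing H\"older bound, and that is enough to reduce the $L^\infty$ estimate to an ODE.

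\subsection{A preliminary decay estimate}

\begin{lem}[Decay in $y$]\label{angle_lem}
If $\rho\geqslant\rho_1$ and $\lp{V(\rho)}{\infty}\leqslant1$, then $|u^0(\rho,y)|\lesssim\lp{V(\rho)}{\infty}\sech^{1/2}y$.
\end{lem}

\begin{proof}
Put $z=\rho y$, so that $\frac d{dx}=\sech y\,\partial_z$ along the hyperboloid. The chain rule gives
$\Box+\frac{d^2}{dx^2}=\sech y\,(\partial_\rho+\tanh y\,\partial_z+\rho^{-1}\sech^2y)\partial_t$, with $\partial_\rho$ taken at fixed $y$. Estimating the nonlinearity by means of \eqref{supp}, we get
\[
 \Big(1-\frac{d^2}{dx^2}\Big)u^0=-\sech y\,\big(\dot u^1+\tanh y\,\partial_zu^1\big)+O\big(\lp{V}{\infty}\sech^\frac12y\big) .
\]
Invert by convolution with $\frac12e^{-|x|}$. The last term gives an acceptable contribution. Since $\sech y\,dx=dz$, the others give integrals of $\dot u^1$ and $\partial_zu^1$ against kernels $k(z)$ with $\lp{k}{1}\lesssim\sech y$ and $\lp{k'}{1}\lesssim1$. The parts of $\dot u^1$ and $\partial_zu^1$ at dyadic $z$-frequency $L\geqslant1$ are $O(L^{1/2}\lp{V}{\infty})$. Finally $\sum_LL^{1/2}\min\{\sech y,L^{-1}\}\lesssim\sech^{1/2}y$.
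\end{proof}

%-------------------------------------------------------------------------
\section{Norms and Operators}\label{norm_sect}

For dyadic $R\geqslant1$, $P_R$ is the smooth Littlewood-Paley projection in $y$, with $P_1=P_{\leqslant1}$. We write $\Delta_\tau f=f(\cdot+\tau)-f$.

\begin{defn}[Function spaces]
The solution norm and the concentration norms are
\[
 \lp{V}{S[\rho_1,\rho_*]}=\sup_{\rho_1\leqslant\rho\leqslant\rho_*}\big(\lp{V(\rho)}{\infty}+\rho^{-\nu}\lp{V(\rho)}{H^s}\big) ,
 \qquad \lp{f}{M(h)}=\sup_{|J|=h}\lp{f}{L^2(J)} ,
\]
where $J$ ranges over intervals.
\end{defn}

\begin{defn}[Admissible operators]
An $n$-linear operator is \emph{admissible} if it has the form
\[
 \mathcal{M}(f_1,\dots,f_n)(y)=\int\prod_jf_j(y-z_j/\rho)\,dK(z) , \qquad \int\langle z\rangle\,d|K|(z)\lesssim1 .
\]
An \emph{admissible polynomial} $\mathcal{M}(V)$ is a finite sum of these, with arguments $V^\pm$.
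\end{defn}

Admissible operators obey H\"older's inequality and are closed under composition. They include $\Lambda^{-p}$ for $p\geqslant0$. In degree $n$ we have
\begin{equation}
 \lp{\Delta_\tau\mathcal{M}(V)}{2}\lesssim\lp{V}{\infty}^{n-1}\lp{\Delta_\tau V}{2} , \qquad
 \lp{\mathcal{M}(V)}{H^s}\lesssim\lp{V}{\infty}^{n-1}\lp{V}{H^s} . \label{alg}
\end{equation}
We also need two commutator bounds on $L^2$, for a function $A(y)$ and a multiplier $m(\eta)$. They follow from Schur's test, in frequency and in physical space respectively:
\begin{equation}
 \Vert[A,m]\Vert\lesssim\lp{\widehat{A'}}{1}\lp{m'}{\infty} , \qquad
 \Vert[A,m]\Vert\lesssim\lp{A'}{\infty}\lp{m'}{2}^\frac12\lp{m''}{2}^\frac12 . \label{comm}
\end{equation}

%-------------------------------------------------------------------------
\section{Main Constructions and Estimates}\label{main_sect}

The first construction is algebraic.

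\begin{thm}[Quadratic Normal Form]\label{nf_thm}
There are an admissible linear $\mathcal{L}$ and an admissible quadratic $\mathcal{M}$ such that $W=V+\rho^{-1}\mathcal{L}\bar V+\rho^{-1/2}\mathcal{M}(V)$ solves
\begin{gather}
 (\partial_\rho-i\Lambda)W=\rho^{-1}\mathcal{C}(V)+\rho^{-\frac32}\mathcal{R}(V)+\rho^{-1}\mathcal{F} , \label{W_eq}\\
 \mathcal{F}=-\tfrac i2\Lambda^{-\frac12}(\beta_1u^3)
 +\rho^{-\frac12}\Lambda^{-\frac34}\sum_\pm\mathcal{M}_\pm(V^\pm,\beta_1u^3)+\rho^{-1}\Lambda^{-\frac34}\mathcal{L}'(\beta_1u^3) . \label{F_def}
\end{gather}
Here $\mathcal{C},\mathcal{R},\mathcal{M}_\pm,\mathcal{L}'$ are admissible uniformly in $\rho$, $\mathcal{C}$ is cubic, and $\mathcal{R}$ has terms of degrees one to four. On constant functions $\mathcal{C}$ is a fixed polynomial $\mathcal{C}_0$, in which $V^2\bar V$ has coefficient $-i\Gamma$.
\end{thm}

The second describes the wave scattered by $\beta_1$. We call $R$ \emph{critical} for $T$ if $T^{1-\kappa_1}\leqslant R\leqslant T^{1+\kappa_1}$.

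\begin{thm}[The Scattered Wave]\label{scat_thm}
Let $\lp{V}{S[\rho_1,\rho_*]}\leqslant\epsilon_1\leqslant1$. For an interval $I\subseteq[T,2T]\cap[\rho_1,\rho_*]$ set $Z_I=\int_Ie^{-i\Theta}\mathcal{F}\frac{d\rho}\rho$. If $R$ is not critical for $T$, then
\begin{equation}
 \lp{P_RZ_I}{2}\lesssim\epsilon_1^3R^{-\frac12}(RT)^{-c} . \label{Z1}
\end{equation}
If $R$ is critical for $T$, then
\begin{equation}
 \lp{P_RZ_I}{2}\lesssim\epsilon_1^3R^{-\frac12+\frac\mu2} , \qquad
 \sup_{\rho_0\geqslant T}\lp{e^{i\Theta(\rho_0)}P_RZ_I}{M(T^{-\kappa_3})}\lesssim\epsilon_1^3R^{-\frac12-c} . \label{Z2}
\end{equation}
\end{thm}

These give the following bound, from which Theorem \ref{hyp_thm} follows by continuity.

\begin{thm}[Main A-Priori Estimate]\label{ap_thm}
If $\lp{V}{S[\rho_1,\rho_*]}\leqslant\epsilon_1:=\epsilon^{2/3}$, then $\lp{V}{S[\rho_1,\rho_*]}\lesssim\epsilon$ uniformly in $\rho_*$. If $\rho_*=\infty$, then \eqref{asymp} holds.
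\end{thm}

\begin{proof}[Proof that Theorems \ref{nf_thm} and \ref{scat_thm} imply Theorem \ref{ap_thm}]
We also use the linear estimates \eqref{low_est} and \eqref{disp_est} from the next section. Since $\rho_1$ is large and $\epsilon_1$ is small, $V$ and $W$ have comparable norms in $L^\infty$ and in $H^s$, and $\lp{\Delta_\tau V}{2}\approx\lp{\Delta_\tau W}{2}$. Duhamel's formula reads
\begin{equation}
 e^{-i\Theta(\rho)}W(\rho)=e^{-i\Theta(\rho_1)}W(\rho_1)+\sum_TZ_{I_T}
 +\int_{\rho_1}^\rho e^{-i\Theta}\big(\mathcal{C}(V)+\rho'^{-\frac12}\mathcal{R}(V)\big)\frac{d\rho'}{\rho'} , \label{duh}
\end{equation}
where $T\leqslant\rho$ is dyadic and $I_T=[T,2T]\cap[\rho_1,\rho]$.

\step{1}{The $H^s$ estimate}
By \eqref{Z1} and \eqref{Z2} we have $\sum_{T,R}R^s\lp{P_RZ_{I_T}}{2}\lesssim\epsilon_1^3$. Then \eqref{data}, \eqref{alg} and Gronwall's inequality give
\begin{equation}
 \lp{(V,W)(\rho)}{H^s}\lesssim\epsilon\rho^{O(\epsilon_1^2)}\leqslant\epsilon\rho^\nu . \label{Hs}
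\end{equation}

\step{2}{The concentration estimate}
Fix $\rho_0\leqslant\rho_*$ and a small $\tau\neq0$, and put $R=|\tau|^{-1}$. Let $\chi$ be a smooth bump adapted to an interval of length $R^{-\kappa_1}$. For $\rho\leqslant\rho_0$ define
\[
 \Psi=\Theta(\rho_0)-\Theta(\rho) , \qquad \Pi=e^{-i\Psi}\chi e^{i\Psi} , \qquad X(\rho)=\lp{\Pi\Delta_\tau W(\rho)}{2} .
\]
We claim that
\begin{equation}
 X(\rho)\lesssim\epsilon R^{-\frac12-c}\rho_0^\nu+\epsilon_1^2\int_{\rho_1}^\rho X(\rho')\frac{d\rho'}{\rho'} . \label{X_est}
\end{equation}
To prove this, apply $\chi e^{i\Theta(\rho_0)}\Delta_\tau$ to \eqref{duh}. The first term is acceptable by \eqref{data}.

In the second term, decompose $Z_{I_T}$ into frequencies $R'$. On each piece $\Delta_\tau$ gains $\min\{1,R'/R\}$, in $L^2$ and in $M(h)$. By \eqref{Z1} and the first bound in \eqref{Z2}, the $L^2$ norms of the pieces sum to $O(\epsilon R^{-1/2-c})$, except for those with $R'$ critical for $T$ and $R^{1-\kappa_1}\leqslant R'\leqslant R^{1+\kappa_1}$. These have $R^{1-3\kappa_1}\leqslant T\leqslant R^{1+3\kappa_1}$. Thus $R^{-\kappa_1}\leqslant T^{-\kappa_3}$, and the second bound in \eqref{Z2} handles them.

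It remains to treat the integral. Let $P$ be a smooth projection to $R^{1-\kappa_1}\lesssim|\eta|\lesssim R^{1+\kappa_1}$, so that
\begin{equation}
 \lp{\Delta_\tau f}{2}\lesssim R^{-s}\lp{f}{H^s} , \qquad
 \lp{(1-P)\Delta_\tau f}{2}\lesssim R^{-\frac12-c}\lp{f}{H^s} . \label{P_err}
\end{equation}
For $\rho\geqslant R^{1-4\kappa_1}$, the term $\mathcal{R}$ and the difference $\Delta_\tau(V-W)$ are acceptable because of their extra factor $\rho^{-1/2}$. We distinguish three ranges of $\rho$.

\case{1}{$\rho\leqslant R^{1-4\kappa_1}$}
No exceptional pieces have appeared yet. So \eqref{duh}, \eqref{alg} and Gronwall's inequality give $\lp{\Delta_\tau V}{2}\lesssim\epsilon R^{-1/2-c}\rho^\nu$. This suffices for both $\mathcal{C}$ and $\mathcal{R}$.

\case{2}{$R^{1-4\kappa_1}\leqslant\rho\leqslant R^{1+4\kappa_1}$}
By \eqref{P_err} it is enough to consider $P\Delta_\tau\mathcal{C}(V)$. Each term of $\Delta_\tau\mathcal{C}(V)$ has one factor $\Delta_\tau V^\pm$ and two translates of $V^\pm$. Replace the latter by the untranslated $V_{lo}^\pm$, where $V_{lo}=P_{\leqslant R^{3/4}}V$. The error is $O(\epsilon R^{-7/8+C\kappa_1})$ in $L^1_y$, so by \eqref{disp_est} it contributes $O(\epsilon R^{-5/8+C\kappa_1})$. Next replace $\Delta_\tau V$ by $g=P\Delta_\tau W$. We are left with finitely many terms
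\[
 P\big[e^{ij\rho}A\,n(D)g^\pm\big] , \qquad j\in\{0,\pm2\} .
\]
Here $n$ is bounded and Lipschitz, and $A$ is a quadratic monomial in $(e^{-i\rho}V_{lo})^\pm$. By \eqref{V_eq},
\[
 |A|\lesssim\epsilon_1^2 , \qquad |\partial_yA|\lesssim\epsilon_1^2R^\frac34 , \qquad |\partial_\rho A|\lesssim\epsilon_1^2R^{-\frac12+C\kappa_1} .
\]

For the terms with $g^+$ we commute $\Pi$ to the right. By \eqref{comm}, its commutators with $P$ and $n(D)$ are $O(R^{-1+C\kappa_1})$. For $A$, write
\[
 \Pi=\frac1{2\pi}\int\widehat\chi(\zeta)e^{i\zeta y}m_\zeta\,d\zeta , \qquad m_\zeta(\eta)=e^{i\Psi(\eta)-i\Psi(\eta+\zeta)} .
\]
The formula for $\partial_\eta^2\Theta$ gives $\lp{m_\zeta'}{2}\lesssim|\zeta|\rho^{-1/2}$ and $\lp{m_\zeta''}{2}\lesssim\langle\zeta\rangle^2\rho^{-3/2}$. Hence $\Vert[\Pi,A]\Vert\lesssim\epsilon_1^2R^{-1/4+C\kappa_1}$. Up to acceptable errors, these terms thus contribute the integral in \eqref{X_est}.

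The terms with $g^-$ oscillate. On the support of $P$ we have $|j-2\Lambda|\gtrsim R^{-C\kappa_1}$, and \eqref{W_eq} gives $\lp{(\partial_\rho+i\Lambda)\bar g}{2}\lesssim\epsilon R^{-1+C\kappa_1}$. Using \eqref{comm} for $[\Lambda,A]$ at frequencies $\lesssim R^{1+\kappa_1}$, we obtain
\[
 (\partial_\rho-i\Lambda)\Big[\frac{e^{ij\rho}}\rho A\frac{n(D)}{i(j-2\Lambda)}\bar g\Big]
 =\frac{e^{ij\rho}}\rho A\,n(D)\bar g+O_{L^2}\big(\epsilon\rho^{-1}R^{-\frac34+C\kappa_1}\big) .
\]
So their contribution is $O(\epsilon R^{-3/4+C\kappa_1})$.

\case{3}{$\rho\geqslant R^{1+4\kappa_1}$}
Now $|\partial_\eta\Psi|\lesssim R^{-3\kappa_1}$ on the support of $P$. By \eqref{comm} and \eqref{P_err},
\[
 \lp{\Pi\Delta_\tau f}{2}=\lp{\chi\Delta_\tau f}{2}+O\big(R^{-\frac12-c}\lp{f}{H^s}\big) .
\]
Admissibility gives $\lp{\chi\Delta_\tau\mathcal{C}(V)}{2}\lesssim\epsilon_1^2\big(\lp{\chi\Delta_\tau V}{2}+R^{\kappa_1}\rho^{-1}\lp{\Delta_\tau V}{2}\big)$. Therefore $\lp{\Pi\Delta_\tau\mathcal{C}(V)}{2}\lesssim\epsilon_1^2X+\epsilon R^{-1/2-c}\rho^\nu$. This finishes the proof of \eqref{X_est}.

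\step{3}{The H\"older estimate}
Apply Gronwall's inequality to \eqref{X_est} and evaluate at $\rho=\rho_0$, where $\Pi=\chi$. For all $\rho\leqslant\rho_*$ and all small $\tau$ this yields $\lp{\Delta_\tau W}{M(|\tau|)}\lesssim\epsilon\rho^{2\nu}|\tau|^{1/2+c}$. By covering, and by \eqref{Hs} for the other $\tau$, we get for every $\tau$ and every dyadic $R$:
\[
 \lp{\Delta_\tau W}{M(1/R)}\lesssim\epsilon\rho^{2\nu}R^{-\frac12-c}\langle R\tau\rangle .
\]
For $R>1$ the kernel of $P_R$ has mean zero, so $P_RW$ is an average of these differences. The local Bernstein inequality, together with \eqref{Hs} for $R=1$, gives
\begin{equation}
 \lp{P_RW}{\infty}\lesssim R^\frac12\lp{P_RW}{M(1/R)}\lesssim\epsilon\rho^{2\nu}R^{-c} . \label{holder}
\end{equation}

\step{4}{The $L^\infty$ estimate}
Let $a=e^{-i\rho}P_{\leqslant\rho^{1/4}}W$. By \eqref{holder}, both $V$ and $W$ equal $e^{i\rho}a+O(\epsilon\rho^{-c})$. Apply $P_{\leqslant\rho^{1/4}}$ to \eqref{W_eq}. Its commutator with $\partial_\rho$ is controlled by \eqref{holder}, and $\Lambda-1=O(\rho^{-3/2})$ at these frequencies. The projection of $\mathcal{F}$ is $O(\epsilon\rho^{-c})$ by \eqref{low_est} with $p=\infty$ and \eqref{holder}. Hence, uniformly in $y$,
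\[
 \dot a=\rho^{-1}e^{-i\rho}\mathcal{C}_0(e^{i\rho}a)+O(\epsilon\rho^{-1-c}) .
\]
Adding to $a$ a cubic expression of size $O(\epsilon_1^3/\rho)$ removes the three oscillating monomials. Keeping the same name, we have $\dot a=-i\Gamma\rho^{-1}a^2\bar a+O(\epsilon\rho^{-1-c})$. In components:
\begin{align*}
 \dot a^0&=-i\Gamma\rho^{-1}|a^0|^2a^0+O(\epsilon\rho^{-1-c}) , \\
 \dot a^1&=-i\Gamma\rho^{-1}\big(|a^0|^2a^1+2\Re(\overline{a^0}a^1)a^0\big)+O(\epsilon\rho^{-1-c}) .
\end{align*}
The first equation gives $|a^0|\lesssim\epsilon$. If $\rho_*=\infty$ it shows that $|a^0|$ converges at the rate $\epsilon\rho^{-c}$, and an integrating factor then gives \eqref{asymp}.

For the second equation, apply $P_{\leqslant\rho^{1/4}}$ to the identity
$\dot u^0=\sech y\,u^1+\rho^{-1}\tanh y\,\partial_yu^0+\frac1{2\rho}u^0$. This gives $\Re\big[e^{i\rho}(ia^0-\sech y\,a^1)\big]=O(\epsilon_1\rho^{-c})$. Since $\dot a=O(\epsilon_1/\rho)$, comparing the times $\rho$ and $\rho-\frac\pi2$ shows that $ia^0=\sech y\,a^1+O(\epsilon_1\rho^{-c})$. Thus $\Re(\overline{a^0}a^1)=O(\epsilon_1^2\rho^{-c})$, and so $|a^1|\lesssim\epsilon$. With \eqref{Hs}, this completes the proof.
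\end{proof}

%-------------------------------------------------------------------------
\section{Fourier Analytic Setup}\label{tools_sect}

Throughout this section $\rho\approx T$. By \eqref{supp}, for $\rho\leqslant2T$ we have $\beta_1u^3=\gamma u^3$, where $\gamma=\beta_1\mathbf{1}_{\{|x|\leqslant4T^2\}}$. In expressions involving $y$, $\gamma$ is evaluated at $x=\rho\sinh y$.

\subsection{Estimates for the Coefficient}
Let $\zeta$ be a fixed Schwartz function with $\zeta(0)=1$, let $H\geqslant1$ and $k\in\mathbb{R}$, and put $D_x=-i\partial_x$. Then
\begin{equation}
 \lp{\zeta(H(D_x-k))\gamma}{L^\infty_x}\lesssim T^{2\nu}H^{-\delta} , \qquad
 \lp{(1-\zeta(D_x/H))\gamma}{M_x(1)}\lesssim T^{2\nu}H^{-\delta} . \label{band}
\end{equation}
The first bound follows from \eqref{U2} after an integration by parts in the convolution. The second follows from \eqref{U1}.

\begin{lem}[Fixed time bounds]
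For $1\leqslant R\leqslant T$ and $p=2,\infty$:
\begin{equation}
 \lp{P_{\leqslant R}(\gamma G)}{p}\lesssim T^{2\nu}\big((R/T)^\frac\delta4\lp{G}{p}+\lp{P_{>\sqrt{RT}}\,G}{p}\big) . \label{low_est}
\end{equation}
If $G$ is supported where $\cosh y\lesssim Y$, and $R\geqslant TY\geqslant T$, then
\begin{equation}
 \lp{P_R(\gamma G)}{2}\lesssim T^{2\nu}(TY/R)^\frac\delta2\lp{\Lambda^\frac34G}{2} . \label{high_est}
\end{equation}
\end{lem}

\begin{proof}
For \eqref{low_est} we may assume that $G$ has frequency $\lesssim\sqrt{RT}$. Let $\gamma_1(x)$ be the mean of $\gamma$ over $[x-H,x]$, with $H=(T/R)^{1/4}$. Then $\gamma=\gamma_1+\gamma_2'$, where $|\gamma_1|\lesssim T^{2\nu}H^{-\delta}$ and $|\gamma_2|\lesssim T^{2\nu}H$. The identity
\[
 \gamma_2'G=\partial_y\Big(\frac{\gamma_2G}{\rho\cosh y}\Big)-\gamma_2\,\partial_y\Big(\frac G{\rho\cosh y}\Big)
\]
bounds the contribution of $\gamma_2'$ by $T^{2\nu}H(R/T)^{1/2}\lp{G}{p}$.

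For \eqref{high_est} use the variable $z=\rho y$, and let $\gamma_3=\zeta(D_x/H)\gamma$ with $H=(R/TY)^{1/2}$. The second bound in \eqref{band} remains true in $z$, since $dx/dz\geqslant1$ is essentially constant on unit intervals. Sobolev embedding on these intervals handles $(\gamma-\gamma_3)G$. Near the support of $G$ we have $|\partial_z\gamma_3|\lesssim T^{2\nu}HY$. So a translation by $|h|\leqslant T/R$ in $z$ changes $\gamma_3G$ by $O\big(T^{2\nu}(HYT/R+(T/R)^{3/4})\lp{\Lambda^{3/4}G}{2}\big)$ in $L^2$, which suffices.
\end{proof}

\subsection{The Linear Flow}
Put $r=\ln\rho$, and define
\[
 \mathcal{D}[F]=\int e^{-i\Theta}\Lambda^{-\frac12}F\,dr , \qquad
 \mathcal{T}F(\vartheta)=\iint F\,e^{-i(t\cosh\vartheta-x\sinh\vartheta)}dt\,dx .
\]
Note that $t\cosh\vartheta-x\sinh\vartheta=\rho\cosh(\vartheta-y)$, and that $\lp{\mathcal{T}F}{2}\lesssim\lp{F}{L^1_tL^2_x}$ by Plancherel. With $R_*=\min\{R,T\}$ we have, for $F$ supported in $\rho\approx T$,
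\begin{equation}
 \lp{P_R\mathcal{D}[F]}{2}\lesssim(R_*/R)^\frac12\lp{P_RF}{L^1_rL^2_y} . \label{triv}
\end{equation}

\begin{lem}[Two estimates for the flow]\label{flow_lem}
Let $F$ be supported in $\rho\approx T$. Then
\begin{equation}
 \Big\Vert P_R\int e^{-i\Theta}F\,dr\Big\Vert_2\lesssim T^\frac14\langle R/T\rangle^\frac34\lp{F}{L^\infty_rL^1_y} . \label{disp_est}
\end{equation}
Also, $\mathcal{D}[F]$ is a constant multiple of $\mathcal{T}(\rho^{-3/2}F)$, up to an error which obeys \eqref{triv} with an extra factor $T^{-1}$.
\end{lem}

\begin{proof}
For $|\eta|\lesssim R$ we have $|\partial_\eta^2(\Theta(\rho)-\Theta(\rho'))|\gtrsim|\rho-\rho'|T^{-2}\langle R/T\rangle^{-3}$. By van der Corput's lemma, the kernel of $P_R^2e^{i\Theta(\rho)-i\Theta(\rho')}$ is $O(T\langle R/T\rangle^{3/2}|\rho-\rho'|^{-1/2})$. Expanding the square of the norm gives \eqref{disp_est}.

Since $dt\,dx=\rho^2dr\,dy$, the second claim follows by a Fourier transform in $\vartheta$ from the classical Debye asymptotics
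\begin{equation}
 \rho^\frac12\int e^{i(\rho\cosh\theta+\eta\theta)}d\theta=\sqrt{2\pi i}\,\langle\eta/\rho\rangle^{-\frac12}e^{i\Theta}\big(1+O(\rho^{-1})\big) . \label{debye}
\end{equation}
To see that these are uniform in $\eta$, move the stationary point to the origin. The phase becomes $\Theta+(\rho^2+\eta^2)^{1/2}\psi$, where $\psi=\cosh\theta-1-p(\sinh\theta-\theta)$ and $|p|<1$. One has $\psi''(0)=1$, $|\psi'|\geqslant1-e^{-|\theta|}$ and $|\psi'''|\leqslant\psi''\leqslant|\psi'|+2$. Now use stationary phase near the origin, and integrate by parts twice elsewhere.
\end{proof}

\subsection{Averaging over Short Times}
The next lemma says that $\gamma$ is a small potential for every free wave of moderate frequency.

\begin{lem}[Averaging]\label{avg_lem}
Let $H=T^{1/10}$, $K=T^{2\kappa_1}$, $\rho'\approx T$ and $j\in\mathbb{R}$. Let $g_1,g_2$ have frequency $\lesssim KT$, and let $|A|\lesssim1$ and $|A'|\lesssim T^{3/4}$. Then
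\[
 \frac1H\Big|\int_{\rho'}^{\rho'+H}\!\!\int\gamma\,e^{ij\rho}A(y)\,\big(e^{\pm i\Theta}g_1\big)\,\overline{e^{i\Theta}g_2}\,dy\,d\rho\Big|
 \lesssim T^{-\frac\delta{30}}\lp{g_1}{2}\lp{g_2}{2} .
\]
\end{lem}

\begin{proof}
\step{1}{Flattening}
Set $z=\rho'y$ and $\rho=\rho'+\tau$, and absorb $e^{\pm i\Theta(\rho')}$ into the $g_i$. With relative error $O(KH^2/T)$ the propagators become $e^{\pm i\tau\langle D_z\rangle}$. Divide the $z$-axis into intervals of length $H$, and cut $\gamma(x)$ sharply along their images under $x=\rho'\sinh(z/\rho')$.

Consider the piece centered at $z_c=\rho'y_c$. On its support $|z-z_c|\lesssim H$. At frequencies $\lesssim K$, the kernels of the propagators are $O(K|z|^{-n})$ for $|z|\geqslant2H$ and all $n$. We may thus cut each $g_i$ off to $|z-z_c|\lesssim H$ and project back to frequencies $\lesssim K$. These localizations are square summable, so it is enough to treat a single piece.

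Freeze $A$ at $y_c$, at the cost $O(HT^{-1/4})$. The variable $z'=(x-\rho'\sinh y_c)/\cosh y_c$ satisfies
\[
 z'=z-z_c+\tau\tanh y_c+O(H^2/T) , \qquad \partial z'/\partial z=1+O(H/T) ,
\]
uniformly in $y_c$. Change variables to $z'$, and drop these errors in the waves and the Jacobian. By Bernstein's inequality this costs $O(K^2H^2/T)$. After a translation of the $g_i$, we must bound
\[
 \frac1H\int_0^He^{ij\tau}\int\td\gamma(z')\,\big(e^{i\tau\omega_1(D_{z'})}g_1\big)\,\overline{e^{i\tau\omega_2(D_{z'})}g_2}\,dz'd\tau ,
 \qquad \omega_i(\xi)=\pm\langle\xi\rangle-\xi\tanh y_c .
\]
Because $\cosh y_c\geqslant1$, the rescaled piece $\td\gamma$ still obeys the first bound in \eqref{band}.

\step{2}{Decomposition in energy}
Let $g_{i,n}$ be the sharp Fourier restriction of $g_i$ to $n\leqslant H\omega_i<n+1$. Since $|\omega_i''|\gtrsim K^{-3}$, its spectrum lies in two intervals of length $O((K^3/H)^{1/2})$. For functions $h_1,h_2$ with such spectra, \eqref{band} gives
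\[
 \Big|\int\td\gamma\,h_1\bar h_2\,dz'\Big|\lesssim T^{2\nu}(K^3/H)^\frac\delta2\lp{h_1}{2}\lp{h_2}{2} .
\]
Write $e^{i\tau\omega_i}g_{i,n}=e^{in\tau/H}h_{i,n}(\tau)$, so that $\lp{\partial_\tau h_{i,n}}{2}\leqslant H^{-1}\lp{g_{i,n}}{2}$. For the pair $(n_1,n_2)$, one integration by parts in $\tau$ gains $\langle n_1-n_2+jH\rangle^{-1}$. There are $O(KH)$ values of each $n_i$, so Schur's test gives the total factor $T^{2\nu}(K^3/H)^{\delta/2}\ln T\lesssim T^{-\delta/30}$.
\end{proof}

%-------------------------------------------------------------------------
\section{The Quadratic Normal Form}\label{quad_sect}

We use a first order version of the transformation in \cite{Sh}; compare \cite[Section 6]{St}. In the variable $V$ it has an integrable kernel.

\begin{proof}[Proof of Theorem \ref{nf_thm}]
Let $\mathcal{L}=\frac i4(\Lambda^{-1}-\Lambda^{-3})$. Let $\mathcal{M}(V)$ be the sum over signs $\iota_1,\iota_2$ of the bilinear multipliers, acting on $(V^{\iota_1},V^{\iota_2})$, with symbols
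\[
 m=-\frac{\alpha_0}{2\Phi\,(\langle\xi_1\rangle\langle\xi_2\rangle\langle\xi_3\rangle)^{1/2}} , \qquad
 \Phi=\langle\xi_3\rangle-\iota_1\langle\xi_1\rangle-\iota_2\langle\xi_2\rangle .
\]
Here $\xi_i=\eta_i/\rho$ and $\xi_3=-\xi_1-\xi_2$. If we write $\Phi=\omega_1+\omega_2+\omega_3$ with $\omega_i=\pm\langle\xi_i\rangle$, then
\[
 \frac1\Phi=\frac{(\omega_1+\omega_2-\omega_3)(2\omega_1\omega_2+2\xi_1\xi_2-1)}{3+2(\xi_1^2+\xi_2^2+\xi_3^2)} ,
\]
and the same holds after any permutation of the indices. Localize smoothly to $\langle\xi_i\rangle\approx N_i$, and relabel so that $N_1\lesssim N_2\approx N_3$. The localized symbol satisfies
$|\partial_{\xi_1}^i\partial_{\xi_2}^jm|\lesssim N_1^{1/2-i}N_2^{-1-j}$. Its kernel is therefore $O(N_1^{1/2}/N_2)$ in $L^1(\langle z\rangle dz)$. This is summable, so $m$ is admissible. The same argument applies to $\rho\partial_\rho m$. It also applies to $m$ multiplied by $\Lambda^{3/4}$ on the output and by $\Lambda^{-1/2}$ on one input, when the pieces are $O(N_2^{-1/4})$.

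Now apply $\partial_\rho-i\Lambda$ to $W$ and use \eqref{V_eq}. The free evolution of $V$ produces the symbols $-2i\Lambda\mathcal{L}$ and $-i\Phi m$. These cancel the first term on the right of \eqref{V_eq} and the quadratic term. The terms containing $\beta_1$ make up \eqref{F_def}. The others are admissible, and carry a factor $\rho^{-3/2}$ or smaller, except for a cubic term $\rho^{-1}\mathcal{C}(V)$ whose kernel does not depend on $\rho$.

On constants $\mathcal{M}(V)=\alpha_0(\frac12V^2-V\bar V-\frac16\bar V^2)$, and so
\[
 \mathcal{C}_0(V)=-\tfrac i2(V+\bar V)^2\big[\beta_0(V+\bar V)+\alpha_0^2(2V-\tfrac23\bar V)\big] .
\]
The coefficient of $V^2\bar V$ is $-i\Gamma$.
\end{proof}

%-------------------------------------------------------------------------
\section{The Scattered Wave}\label{scat_sect}

Here we prove Theorem \ref{scat_thm}. Every term is at least cubic in $V$, and we suppress the factor $\epsilon_1^3$. Fix $R$. A function $f$ is \emph{acceptable} if $\lp{P_Rf}{2}\lesssim R^{-1/2}(RT)^{-c}$. It is \emph{negligible} if its $L^2$ norm is $O(T^{-n})$ for all $n$.

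For $T^{-1/2}\leqslant\sigma\lesssim T$ put $\sigma_*=\min\{\sigma,1\}$. Let $J_\sigma$ be one of the intervals $\{\pm\sinh y\approx\sigma\}$. When $\sigma\approx T^{-1/2}$ we also allow $J_\sigma=\{|y|\lesssim\sigma\}$. In all cases $|J_\sigma|\approx\sigma_*$.

\begin{defn}[Atoms]
Let $\lambda\geqslant1/\sigma_*$. A \emph{$(\sigma,\lambda)$-atom} is a function $F(r,y)$ supported where $\rho\approx T$ and $y\in J_\sigma$, such that for all $i,j$:
\[
 |\partial_y^i\partial_r^jF|\lesssim\lambda^i\Omega_\lambda^j , \qquad \Omega_\lambda=\lambda(\sigma_*+\lambda/T) .
\]
\end{defn}

\begin{prop}[Waves Emitted by an Atom]\label{atom_prop}
Let $R\leqslant T^{8/\delta}$ and $m\in\{\pm1,\pm3\}$. Let $F$ be a $(\sigma,\lambda)$-atom with $\lambda\lesssim R_*T^{-\kappa_2}$ and $\lp{F}{L^2_{r,y}}\lesssim T^{2\nu}\lambda^{-s}$. Then either $f=\mathcal{D}[\gamma e^{im\rho}F]$ is acceptable, or $R$ is critical for $T$ and
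\begin{equation}
 \lp{P_Rf}{2}\lesssim R^{-\frac12}T^\frac\mu4 , \qquad
 \sup_{\rho_0\geqslant T}\lp{e^{i\Theta(\rho_0)}P_Rf}{M(T^{-\kappa_3})}\lesssim R^{-\frac12}T^{-c} . \label{atom_est}
\end{equation}
\end{prop}

We first use this proposition, and prove it afterwards.

\subsection{Reduction to Atoms}

\begin{proof}[Proof that Proposition \ref{atom_prop} implies Theorem \ref{scat_thm}]
\step{1}{Extreme frequencies}
The last two terms of \eqref{F_def} contribute $O(T^{-1/2+3\nu}\langle R/T\rangle^{-3/4})$ to $P_RZ_I$. This is acceptable unless $R$ is critical. The last term has a further factor $T^{-1/2}$ and is always acceptable. The first term gives a multiple of $\mathcal{D}[\mathbf{1}_I\gamma u^3]$. If $R\geqslant T^{8/\delta}$ it is acceptable by \eqref{triv} and \eqref{high_est} with $Y=T$. If $R\leqslant T^{4\kappa_2}$ it is acceptable by \eqref{low_est}.

From now on $R$ lies between these bounds, and we may assume that $T$ is large. Set
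\[
 \lambda_0=R_*T^{-4\kappa_2} , \qquad \lambda_1=R_*T^{-\kappa_2} , \qquad
 b=e^{-i\rho}\Lambda^{-\frac12}P_{\leqslant\lambda_0}W , \qquad u_\flat=e^{i\rho}b+e^{-i\rho}\bar b .
\]
Then $u,u_\flat$ are $O(1)$ in $L^\infty$ and $O(T^\nu)$ in $H^s$, and
\begin{equation}
 \lp{u-u_\flat}{2}\lesssim T^\nu\lambda_0^{-s}\lesssim R_*^{-\frac12}T^{3\kappa_2} . \label{u_diff}
\end{equation}

\step{2}{Replacing $u$ by $u_\flat$}
We show that $\mathcal{D}[\mathbf{1}_I\gamma G]$ is acceptable for $G=u^3-u_\flat^3$. By \eqref{triv} and \eqref{u_diff}, we need to gain slightly more than $T^{-3\kappa_2}$.

\case{1}{$R<T^{1-\kappa_1}$}
Use \eqref{low_est}. Its first term gains $T^{-\delta\kappa_1/4}$. Its second is at most $T^{3\nu}(RT)^{-s/2}\lesssim R^{-1/2}T^{-c}$.

\case{2}{$R>T^{1+\kappa_1}$}
Split $G$ smoothly at $\cosh y\approx Y=T^{\kappa_1/2}$. Since $|\xi|^{3/4}\langle\xi\rangle^{-1/2}\leqslant|\xi|^s$, we have $\lp{|D|^{3/4}(u,u_\flat)}{2}\lesssim T^{\nu-s}$. Hence $\Lambda^{3/4}G$ obeys the bound in \eqref{u_diff}, and \eqref{high_est} gains $T^{-\delta\kappa_1/4}$ on the inner part. For the outer part we use $\mathbf{e}^2=0$, Lemma \ref{angle_lem} and $u_\flat=P_{\leqslant\lambda_0}u+O(T^{-1/2})$. They give
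\[
 |u^2+uu_\flat+u_\flat^2|\lesssim|u^0|+|u_\flat^0|\lesssim Y^{-\frac12} .
\]

\case{3}{$R$ is critical}
Here we also treat the middle term of \eqref{F_def}. It suffices to prove the bound $O(T^{-1/2-3\kappa_1/4})$. Let $V_{lo}=P_{\leqslant T^{3/4}}V$ and $K=T^{2\kappa_1}$. Then
\[
 G=3(V_{lo}+\bar V_{lo})^2(u-u_\flat)+O_{L^1}(T^{-\frac78+C\kappa_1}) ,
\]
and the error is acceptable by \eqref{disp_est}. Next,
\[
 u-u_\flat=2\Re\Lambda^{-\frac12}\big[P_{\leqslant KT}P_{>\lambda_0}V-\rho^{-\frac12}\mathcal{M}(V)\big]+O_{L^2}\big(T^\nu(KT)^{-s}\big) .
\]
The term with $\mathcal{M}(V)$ and the middle term of \eqref{F_def} are quartic, and carry a factor $\rho^{-1/2}$. In them, replace every translate of $V$ by $V_{lo}$, evaluated at the same point as $\gamma$. By admissibility the error is $O_{L^2}(T^{-7/8+C\mu})$. What remains is a finite sum of integrals
\[
 P_R\int_Ie^{-i\Theta}n(D)\big[\gamma\,V_{lo}^\pm V_{lo}^\pm g^\pm\big]\frac{d\rho}\rho ,
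\]
where $n$ is bounded and Lipschitz, and $g$ is either $\Lambda^{-1/2}P_{\leqslant KT}P_{>\lambda_0}V$ or $\rho^{-1/2}V_{lo}$. By \eqref{V_eq} and \eqref{alg},
\[
 \lp{g}{2}\lesssim T^{-\frac12+C\kappa_1} , \qquad \lp{(\partial_\rho-i\Lambda)g}{2}\lesssim T^{-1+C\kappa_1} , \qquad
 |\partial_\rho(e^{-i\rho}V_{lo})|\lesssim T^{-\frac12} .
\]
Cut $I$ into intervals of length $T^{1/10}$, and discard the leftover piece. On each of them freeze $e^{-i\Theta}g$, $e^{-i\rho}V_{lo}$ and $\rho^{-1}n(D)$. The total error is $O(T^{-9/10+C\kappa_1})$. By duality, Lemma \ref{avg_lem} now gives the bound $T^{-1/2+C\kappa_1-\delta/30}$, which suffices.

\step{3}{Decomposition of $u_\flat^3$}
The function $u_\flat^3$ is a sum of terms $e^{im\rho}G$, where now $G$ is a cubic monomial in $b,\bar b$. Let $G_\lambda$ be the same monomial with $\lambda_0$ replaced by $\min\{\lambda,\lambda_0\}$. The right side of \eqref{W_eq} is $O(T^{2\nu-1})$ in $L^\infty$, and $\rho(\Lambda-1)\leqslant\eta^2/\rho$. So for $\rho\in I$ and any interval $J$:
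\begin{equation}
 \lp{G-G_\lambda}{2}+\lambda^{-1}\lp{\partial_yG_\lambda}{2}\lesssim T^\nu\lambda^{-s} , \qquad
 \lp{\partial_rG_\lambda}{L^2(J)}\lesssim T^{2\nu}\big(\lambda^{2-s}/T+|J|^\frac12\big) . \label{G_reg}
\end{equation}

Let $\sigma_0=\max\{T^{-1/2},\lambda_0^{-1}\}$. Take a smooth partition of unity $\chi_\sigma(y)$, with one piece on $|y|\lesssim\sigma_0$ and the others on $\pm\sinh y\approx\sigma$ for dyadic $\sigma\geqslant\sigma_0$. Only $\sigma\lesssim T$ matter, by the support of $\gamma$. If $\lambda_0<T^{1/2}$, then $R<T^{1-\kappa_1}$, and the innermost piece of $G$ is $O(\lambda_0^{-1/2})$ in $L^2$ and $O(T^\nu)$ in $H^s$. It is then acceptable as in Case 1. All remaining pieces live on intervals $J_\sigma$ with $\sigma_*\geqslant1/\lambda_0$.

Fix such a piece. Let $S_\lambda$ be a compactly supported mollifier in $(r,y)$ at scales $(\Omega_\lambda^{-1},\lambda^{-1})$. For $\lambda\geqslant1/\sigma_*$ we compare $G$ with $G_\lambda$, and use \eqref{G_reg}. This gives
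\[
 \lp{\chi_\sigma(1-S_\lambda)(\mathbf{1}_IG)}{L^2_{r,y}}
 \lesssim T^{2\nu}\Big(\lambda^{-s}+\frac{\lambda^{2-s}/T+\sigma_*^{1/2}}{\Omega_\lambda}\Big)+\Big(\frac{\sigma_*}{\Omega_\lambda}\Big)^\frac12
 \lesssim T^{2\nu}\lambda^{-s} ,
\]
where the square root comes from the endpoints of $I$. At the last scale we use $G=G_{\lambda_0}$ instead. In $L^1_rL^2_y$ the endpoints cost only $\sigma_*^{1/2}/\Omega_{\lambda_1}$, so
\[
 \lp{\chi_\sigma(1-S_{\lambda_1})(\mathbf{1}_IG)}{L^1_rL^2_y}
 \lesssim T^{2\nu}\Big(\frac{\lambda_0^{1-s}}{\lambda_1}+\frac{\lambda_0^{2-s}/T+\sigma_*^{1/2}}{\Omega_{\lambda_1}}\Big)
 \lesssim T^{2\nu}\frac{\lambda_0^{1-s}}{\lambda_1}\lesssim R_*^{-\frac12}T^{-c} .
\]
This part is acceptable by \eqref{triv}. Finally, telescope $\chi_\sigma S_{\lambda_1}(\mathbf{1}_IG)$ over dyadic $\lambda$ between $1/\sigma_*$ and $\lambda_1$. Each component of each term is an atom as in Proposition \ref{atom_prop}. There are $O(\ln^2T)$ atoms in all, so \eqref{Z1} and \eqref{Z2} follow.
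\end{proof}

\subsection{Estimates for an Atom}

\begin{proof}[Proof of Proposition \ref{atom_prop}]
By reflection we may assume that $y>0$ on $J_\sigma$, unless $0\in J_\sigma$. Put $q=T^{\nu-1}\lambda$. Call the atom \emph{central} if $\sigma\leqslant T^{2\nu}q$; this includes the case $0\in J_\sigma$. For a central atom we increase $\sigma$ to $T^{2\nu}q$, and enlarge $J_\sigma$ to $\{|y|\lesssim\sigma\}$. In all cases we now have $\Omega_\lambda\lesssim\sigma_*\lambda$ and $T\sigma_*^2\geqslant T^{3\nu}$.

We say that $g$ \emph{has frequency} $O(L)$ if, up to a negligible function, $\lp{\partial^ng}{2}\lesssim T^CL^n$ for all $n$. In that case $P_Rg$ is negligible for $R\geqslant T^\nu L$.

\step{1}{Passage to plane waves}
Let $\chi$ be a bump adapted to a slightly larger interval of the same type as $J_\sigma$, equal to $1$ within distance $\approx\sigma_*$ of $J_\sigma$. Set
\[
 \psi=\int e^{im\rho\cosh(\vartheta'-y)}\chi(\vartheta')d\vartheta' .
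\]
Since $T\sigma_*^2\geqslant T^{3\nu}$, non-stationary phase lets us remove $\chi$ when $y\in J_\sigma$. By \eqref{debye} with $\eta=0$, on the support of $F$ the function $\psi$ is then a nonzero constant times $\rho^{-1/2}e^{im\rho}(1+O(T^{-1}))$. By Lemma \ref{flow_lem}, up to a constant and an acceptable error, $f=\mathcal{T}(\gamma\rho^{-1}F\psi)$.

Use the coordinates $(v,x)$, where $v=t-x$. The coordinate derivatives are
\[
 \partial_t=\rho^{-1}(\cosh y\,\partial_r-\sinh y\,\partial_y) , \qquad \partial_t+\partial_x=\rho^{-1}e^{-y}(\partial_r+\partial_y) .
\]
Each application of these to $\rho^{-1}F$ costs $O(\sigma\lambda/T)$ and $O(\lambda/T)$ respectively. Let $\td F$ be the smooth Fourier truncation of $\rho^{-1}F$ to $|\omega|\leqslant\sigma q$, $|k|\leqslant q$, where $(\omega,k)$ is dual to $(v,x)$. Then $\td F-\rho^{-1}F=O(T^{-n})$ in $L^1_tL^2_x$ for all $n$, and $\lp{\td F}{L^2_{t,x}}\lesssim\lp{F}{L^2_{r,y}}$. Up to a negligible error we may thus take
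\begin{equation}
 f(\vartheta)=\int\widehat{\gamma\td F}\big(\cosh\vartheta-m\cosh\vartheta',\ e^{-\vartheta}-me^{-\vartheta'}\big)\chi(\vartheta')\,d\vartheta' . \label{f_rep}
\end{equation}
As $\gamma$ does not depend on $v$, the integrand vanishes unless
\begin{equation}
 |\cosh\vartheta-m\cosh\vartheta'|\leqslant\sigma q . \label{res}
\end{equation}
In particular $f=0$ if $m<0$.

\step{2}{Forward scattering}
Let $m=1$. If the atom is central, \eqref{res} forces $|\vartheta|\lesssim\sigma$. Insert a cutoff to this set in front of $\mathcal{T}(\gamma\rho^{-1}F\psi)$, and differentiate $e^{-i\rho\cosh(\vartheta-y)}$ under the integral. We see that $f$ has frequency $O(T\sigma)=O(T^{3\nu}\lambda)$, so $P_Rf$ is negligible.

In all other cases with $m>0$, \eqref{res} splits $f$ into two separated parts $f_\pm$, supported in $\pm\vartheta>0$. Consider $f_+$ for $m=1$. Change variables from $\vartheta'$ to $\omega=\cosh\vartheta-\cosh\vartheta'$:
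\[
 f_+(\vartheta)=\iint\gamma(x)\Big(\int\td Fe^{-i\omega v}dv\Big)e^{-ix(e^{-\vartheta}-e^{-\vartheta'})}\frac{\chi(\vartheta')}{\sinh\vartheta'}\,dx\,d\omega ,
 \qquad \vartheta'=\arcosh(\cosh\vartheta-\omega) .
\]
Up to negligible tails $|x|\lesssim T\sigma$. For $|\omega|\leqslant\sigma q$ we have $\partial_\vartheta^n(e^{-\vartheta}-e^{-\vartheta'})=O(q\langle\sigma\rangle^{-1}\sigma_*^{-n})$. So the $n$-th derivative of the phase is $O(T^\nu\lambda\sigma_*^{1-n})$. Thus $f_+$ has frequency $O(T^\nu\lambda)$, and $P_Rf_+$ is negligible.

\step{3}{The transversal estimate}
Three parts remain. For each we define a number $d$:
\[
 d=\sigma\langle\sigma\rangle\quad(m=1,\ f_-) , \qquad d=1\quad(m=3,\ f_+) , \qquad d=\langle\sigma\rangle^2\quad(m=3,\ f_-) .
\]
On the set \eqref{res} we have $|\sinh(\vartheta-\vartheta')|\approx d$. Also $|\sinh(\vartheta-y)|\lesssim d$ for $y\in J_\sigma$ and $\vartheta$ within $O(\min\{d,1\})$ of the support of $f_\pm$. Since $Td^2\gtrsim1$, differentiation under the integral shows as before that $f_\pm$ has frequency $O(Td)$. So we may assume $R\leqslant T^{1+\nu}d$.

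For fixed $\vartheta$, the $\vartheta'$ in the support of $\chi$ which satisfy \eqref{res} form a set of measure $O(T^{2\nu}q)$. Off the diagonal, the map from $(\vartheta,\vartheta')$ to the argument of $\widehat{\gamma\td F}$ in \eqref{f_rep} is at most two-to-one, with Jacobian $m\sinh(\vartheta-\vartheta')$. We use Cauchy-Schwarz, change variables and apply Plancherel, as in the classical proof of the planar restriction theorem \cite{Fe}. Since $\td F$ has $x$-frequency at most $1$, we also have $\lp{\gamma\td F}{2}\lesssim\lp{\gamma}{M_x(1)}\lp{\td F}{2}$. The result is
\begin{equation}
 \lp{f_\pm}{2}\lesssim T^{2\nu}\Big(\frac\lambda{Td}\Big)^\frac12\lp{\td\gamma}{M_x(1)}\lp{F}{2} . \label{trans}
\end{equation}
Here $\td\gamma$ may be $\gamma$. It may also be any function whose Fourier transform agrees with that of $\gamma$ within distance $2q$ of the values taken by $k=e^{-\vartheta}-me^{-\vartheta'}$. Under our hypotheses,
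\begin{equation}
 \lp{f_\pm}{2}\lesssim T^{C\nu}\lambda^\mu R^{-\frac12}\lp{\td\gamma}{M_x(1)} . \label{trans2}
\end{equation}

\step{4}{Slow and fast atoms}
If $\sigma\leqslant T^{-\kappa_4}$, then for each of $f_\pm$ the values of $k$ lie in an interval of length $O(T^{-\kappa_4})$. If $\sigma\geqslant T^{\kappa_4}$, then $|k|\lesssim1/\sigma$ for $f_+$, while $k\approx\sigma$ for $f_-$. In each case \eqref{band} provides a $\td\gamma$ with $\lp{\td\gamma}{M_x(1)}\lesssim T^{2\nu-\delta\kappa_4}$. By \eqref{trans2}, $f$ is acceptable.

\step{5}{The remaining atoms}
Now $T^{-\kappa_4}\leqslant\sigma\leqslant T^{\kappa_4}$. Let $E$ denote any quantity of the form $T^{C\kappa_4}$. Then $E^{-1}\leqslant d\leqslant E$, so $R\leqslant ET$. By \eqref{trans} we have $\lp{f_\pm}{2}\lesssim ET^{-1/2}$, which is acceptable if $R<T^{1-\kappa_1}$. We may therefore assume that $R$ is critical.

Let $\ell=T^{-\kappa_3}$. Write $F=\sum F_Q$, using a smooth partition of unity subordinate to a grid of squares $Q$ of side $\ell$ in $(r,y)$, with centers $(\ln\rho_Q,y_Q)$. Each $F_Q$ is a $(\sigma,\lambda')$-atom with $\lambda'=\lambda+(\sigma_*\ell)^{-1}$. Repeat Steps 1--3 for $F_Q$, with $\chi$ now adapted to $|\vartheta'-y_Q|\lesssim\ell$. This is allowed because $T\ell^2\geqslant T^{3\nu}$ and $\ell^{-1}\leqslant\lambda'\lesssim R_*T^{-\kappa_2}$. The $O(T^{-1})$ errors remain acceptable after summing in $Q$.

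Fix one of the three parts from Step 3, and denote the corresponding outputs by $f_Q$. Define
\[
 \vartheta(y)=\pm\arcosh(m\cosh y) , \qquad \eta(r,y)=-\rho\sinh(\vartheta(y)-y) .
\]
Then $E^{-1}\leqslant|\partial_y\vartheta|\leqslant1$, $E^{-1}T\leqslant|\eta|=|\partial_r\eta|\leqslant ET$, and $|\partial_y\eta|\leqslant ET$. Let $\vartheta_Q,\eta_Q$ be the values at the center of $Q$.

By \eqref{res}, $f_Q$ is supported in $|\vartheta-\vartheta_Q|\lesssim\ell$. Differentiation under the integral shows that $e^{-i\eta_Q\vartheta}f_Q$ has frequency $O(ET\ell)$. The first property determines $y_Q$ up to $E\ell$, and the second then determines $\ln\rho_Q$ up to $E\ell$. So, up to negligible errors, each $f_Q$ is orthogonal to all but $E$ of the others.

For a given $Q$, the values of $k$ lie in an interval of length $E\ell$. By \eqref{band} we can use \eqref{trans} with $\lp{\td\gamma}{\infty}\lesssim E\ell^\delta$. Thus for any family $\mathcal{Q}$ of squares, and up to a negligible error,
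\begin{equation}
 \Big\Vert\sum_{Q\in\mathcal{Q}}f_Q\Big\Vert_2^2\lesssim E\ell^{2\delta}R^{-1}(\lambda+\ell^{-1})\sum_{Q\in\mathcal{Q}}\lp{F_Q}{2}^2 . \label{family}
\end{equation}

\case{1}{$\lambda\geqslant\ell^{-1}$}
Take all squares in \eqref{family}. The right side is $O(E\ell^{2\delta}R^{-1})$. Since $\kappa_4\ll\kappa_3$, $f$ is acceptable.

\case{2}{$\lambda<\ell^{-1}$}
The first bound in \eqref{atom_est} follows from \eqref{trans2} with $\td\gamma=\gamma$. For the second, let $\rho_0\geqslant T$. On the set $|\eta-\eta_Q|\leqslant ET\ell$, the function $\partial_\eta\Theta(\rho_0,\eta)$ varies by $O(E\ell)$. By non-stationary phase, $e^{i\Theta(\rho_0)}P_Rf_Q$ is therefore negligible outside the $E\ell$-neighborhood of $Y(\ln\rho_Q,y_Q)$, where
\[
 Y(r,y)=\vartheta(y)+\arsinh\big(\eta(r,y)/\rho_0\big) .
\]
If $\rho_0/T$ exceeds a large fixed power of $T^{\kappa_4}$, then $|\partial_yY|\geqslant E^{-1}$. Otherwise $|\partial_rY|\geqslant E^{-1}$. In either case only $O(E\ell^{-1})$ squares contribute to a given interval of length $\ell$. Atoms are bounded, so $\lp{F_Q}{2}\lesssim\ell$. For this family the right side of \eqref{family} is again $O(E\ell^{2\delta}R^{-1})$, and this is the second bound in \eqref{atom_est}.
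\end{proof}

The proof of Theorem \ref{main_thm} is now complete.

%-------------------------------------------------------------------------
\section{Failure of a Logarithmic Saving}\label{counter_sect}

The example uses the resonance between spatial frequencies of $\beta$ and third harmonics of the solution, which was identified in \cite{St,LS2}. We let it act coherently over many dyadic scales.

\begin{proof}[Proof of Theorem \ref{counter_thm}]
Translate the initial time to $0$, and write $\widehat F(\xi)=\int e^{ix\xi}F\,dx$. Take $\phi_0=\varphi''+\varphi$, where $\varphi\geqslant0$ is smooth, even, nonzero and supported in $[-1,1]$. Then $\widehat\phi_0(\pm1)=0$ and $\widehat\phi_0(\frac13)\neq0$. Fix a small absolute constant $\kappa$. For large $X$ put $Y=X^{1+\kappa}$, $t_1=X^{1+2\kappa}$, and
\[
 \beta=2b\,\chi(x)\cos2x , \qquad b=c_0\ln^{-p}X .
\]
Here $\chi$ is supported in $[X,Y]$, equals $1$ on $[2X,Y/2]$, and obeys $|\chi^{(n)}|\lesssim x^{-n}$. For small $c_0$ the coefficient satisfies the required bound. The solution is global by conservation of energy.

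Suppose that $|\phi|\lesssim M\langle t\rangle^{-1/2}$. We derive a contradiction as $X\to\infty$. Constants may depend on $\epsilon,p,M$, and $\lessapprox$ allows a factor $X^{C\kappa}$. Let $\phi_L$ be the free wave with the same data. Write $\phi=\phi_L+w+\td w$, where $(\Box+1)w=\beta\phi_L^3$ with zero data. In the first two steps $t\leqslant t_1$. Note that $w$ and $\td w$ vanish for $t\leqslant X/2$.

\step{1}{The first iterate}
By the standard expansion (see \cite[Section 7.2]{H}), $\phi_L=2t^{-1/2}\Re(e^{i\rho}a(x/t))+O(t^{-3/2})$. Here $a$ is smooth and supported in $[-1,1]$, and for $|x|<t$ it is a nonvanishing multiple of $\widehat\phi_0(x/\rho)$. With error $O(X^{-n})$ we may cut $a$ off to $1-|x/t|\geqslant X^{-\kappa}$. Stationary phase in $x$ gives
\begin{equation}
 \widehat{\beta\phi_L^3}=\frac bt\sum_{m,k}e^{itm\langle\zeta\rangle}\chi\big(t\zeta/\langle\zeta\rangle\big)c_m(\zeta)+O\big(X^{-2+C\kappa}\langle\xi\rangle^{-2}\big) ,
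 \qquad \zeta=\frac{\xi-k}m . \label{born}
\end{equation}
The sum is over $m\in\{\pm1,\pm3\}$ and $k=\pm2$. Each $c_m$ is a Schwartz function and a nonvanishing multiple of $\widehat\phi_0^{\,3}$.

For $\zeta\geqslant0$ the functions $m\langle\zeta\rangle-\langle\xi\rangle$ have only two zeros, both simple. One is at $m=1$, $\zeta=1$, where $c_1$ vanishes. The other is at $m=3$, $\zeta=\frac13$, $\xi=3$. Write $w=w_++\bar w_+$, where $w_+$ is the positive frequency part of the Duhamel integral. Integration by parts in time gives
\[
 |\widehat w_+|\lessapprox\langle\xi\rangle^{-2}\langle X(\xi-3)\rangle^{-1} .
\]
Hence $|w|\lessapprox X^{-1}$ and $\lp{w}{2}\lessapprox X^{-1/2}$. Restricting to $|\xi-3|\leqslant X^{-1/2}$, we get
$w_+=e^{i(\sqrt{10}t-3x)}Z+O_{L^2}(X^{-3/4+C\kappa})$. Here $Z$ obeys the same two bounds as $w$, and its first and second derivatives are $\lessapprox X^{-1}$ in $L^2$.

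\step{2}{The remainder}
Up to conjugates and an error $\lessapprox X^{-7/4}$ in $L^2$, the function $\beta\phi_L^2w$ is a sum of terms $e^{i\Phi}AZ$, with
\[
 \Phi=j\rho+\sqrt{10}\,t-(k+3)x , \qquad j\in\{0,\pm2\} , \quad k=\pm2 , \qquad |\nabla^nA|\lessapprox X^{-1-n} \quad (n\leqslant2) .
\]
The symbol $\pi_\Phi=1-\Phi_t^2+\Phi_x^2$ is a nonzero constant if $j=0$. Otherwise it is a combination of $1,e^y,e^{-y}$ in which both exponentials occur. So it has at most two zeros, of order at most two.

Split each term smoothly at $y$-distance $X^{-1/20}$ from these zeros. The near part is $\lessapprox X^{-1/2-1/40}$ in $L^1_tL^2_x$, by the pointwise bound on $Z$. On the far part $|\pi_\Phi|\gtrsim X^{-1/10}$. Dividing it by $\pi_\Phi$ gives an approximate solution of the inhomogeneous equation, whose energy norm and $L^1_tL^2_x$ error are both $\lessapprox X^{-9/10}$. So the Duhamel integral of $\beta\phi_L^2w$ is $\lessapprox X^{-1/2-1/40}$ in the energy norm. Now
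\[
 (\Box+1)\td w=3\beta\phi_L^2w+\beta(3\phi_Lw^2+w^3)+O(b/t)\,\td w .
\]
The middle term is $\lessapprox X^{-1}$ in $L^1_tL^2_x$. Since $b\to0$, Gronwall's inequality gives
\begin{equation}
 \lp{(\td w,\td w_t)(t_1)}{2}\lessapprox X^{-\frac12-\frac1{40}} . \label{rem_est}
\end{equation}

\step{3}{Testing}
Let $h\in C_0^\infty$ be real with $\int h=1$. Set
\[
 \psi=\int e^{i(t\langle\xi\rangle-x\xi)}Yh(Y(\xi-3))\,d\xi , \qquad Q[f](t)=\int(f_t\bar\psi-f\bar\psi_t)\,dx ,
\]
so that $\frac d{dt}Q[f]=\int\bar\psi\,(\Box+1)f\,dx$. Then $Q[\phi_L]=O(1)$. Since $\lp{(\psi,\psi_t)}{2}\lesssim Y^{1/2}$, \eqref{rem_est} gives $Q[\td w](t_1)=O(1)$ for small $\kappa$. In $Q[w]$, the phase of the resonant term of \eqref{born} is $O(t/Y)$, and that term is supported in $t\lesssim Y$. The other terms contribute $O(1)$. Therefore
\[
 Q[\phi](t_1)=b\,c_3(\tfrac13)\int\chi\big(t/\sqrt{10}\big)\frac{dt}t+O(1)=c_3(\tfrac13)\,c_0\kappa\ln^{1-p}X+O(1) .
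\]
For $t\geqslant t_1$ we have $|\psi|\lesssim(Y/t)^n$ on the support of $\beta$, for all $n$. So $Q[\phi]$ changes by only $O(1)$ after time $t_1$.

On the other hand, $\lp{(\psi,\psi_t)}{1}\lesssim Y$ for $t\approx Y^2$. Average $Q[\phi]$ against a smooth bump on $[Y^2,Y^2+1]$, and move the time derivative off $\phi$. The assumed decay shows that this average is $O(1)$. Since $p<1$, this is a contradiction for large $X$.
\end{proof}

%-------------------------------------------------------------------------
\end{document}
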